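\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FPD}{\mathcal{FPD}(\mc{G};d,m,\ell)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bary}{bar}

\title{Non-linearity of Random Quotients of Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

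\begin{document}

\begin{abstract}
We show that linearity does not pass from a free product to its random quotients. In the free product density model at density above $1/4$, with at least three factors or syllable radius at least two, the following holds with overwhelming probability. If one factor contains a distorted infinite cyclic subgroup or a cocompact quaternionic hyperbolic lattice, then the quotient has no faithful representation, in any dimension or over any field. For arbitrary factors, every finite-dimensional complex representation of the quotient is unitarizable, and every representation over the algebraic integers has finite image.
\end{abstract}

\maketitle

\section{Introduction}

In Gromov's density model \cite{Gro93} one divides a free group by a random set of relators of length $\ell$, whose size is the $d$-th power of the number of available words. A property holds \emph{with overwhelming probability} if its probability tends to $1$ as $\ell\to\infty$. For $d<1/2$ the quotient is an infinite hyperbolic group. For $d<1/6$ it is cubulated \cite{OW11}, and hence linear over $\Z$ \cite{Ago13,HW08}. At higher density it has Property (T). This was shown for $d>1/3$ in \cite{Zuk03,KK13}, and recently for $d>1/4$ by Oppenheim \cite{Opp26}.

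Less is known about the linear representations of these groups. Kozma and Lubotzky \cite{KL19} show that a random group has only finite images in any \emph{fixed} dimension. Their theorem applies below density $1/6$ as well, where the group is linear. A proof of non-linearity therefore has to treat all dimensions at once. We give such a proof for random quotients of a large class of free products of linear groups.

\subsection{The free product density model}

We work in the model of Einstein, Krishna~M~S, Montee, Ng and Steenbock.

\begin{defn}[{\cite[Definition 1.1]{EKMNS}}]\label{def: model}
Let $\mc G=(G_1,\dots,G_n)$, $n\geq 2$, be nontrivial groups with fixed finite generating sets, other than a pair of groups of order two. Fix $m\geq 1$. Let $B_i$ be the set of elements of $G_i$ of word length between $1$ and $m$, and let $B=\bigcup_i B_i$. A word in $B$ is \emph{admissible} if consecutive letters lie in different factors. Let $\mc S_\ell$ be the set of admissible words of length $\ell$ whose first and last letters also lie in different factors. Draw $\lfloor|\mc S_\ell|^d\rfloor$ words from $\mc S_\ell$, uniformly and independently, and let $G$ be the quotient of $G_*=G_1*\dots*G_n$ by their normal closure. We write $G\sim\FPD$. If $n=2$, then $\ell$ is always taken to be even.
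\end{defn}

The results of \cite{EKMNS} show that $G$ inherits much from its factors. For $d<1/2$, with overwhelming probability the factors embed in $G$ and $G$ is hyperbolic relative to them \cite[Theorem 1.2]{EKMNS}. For $d<1/6$, cubulation and residual finiteness pass from the factors to $G$ \cite[Theorem 1.5 and Remark 1.6]{EKMNS}.

\subsection{Linear representations}

A group is \emph{linear} if it embeds in $\GL_N(F)$ for some $N$ and some field $F$. A free product of finitely many groups that are linear in a common characteristic is linear \cite{Nis40}. Our main theorem says that random relators can destroy linearity while leaving the factors intact.

\begin{theorem}\label{thm: nonlinear}
Let $G\sim\FPD$, where $n\geq3$ or $m\geq2$, and $\frac14<d<\frac12$. Suppose that some factor $G_i$ contains either
\begin{enumerate}
\item an infinite cyclic subgroup that is distorted in $G_i$, or
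\item a cocompact lattice of $\Sp(r,1)$, $r\geq2$.
\end{enumerate}
Then, with overwhelming probability, $G$ is not linear.
\end{theorem}

\begin{example}
The first condition holds for the integral Heisenberg group, for $BS(1,2)$ and for $\mathrm{SL}_3(\Z)$. In particular, a random quotient of the free product of two Heisenberg groups is hyperbolic relative to nilpotent subgroups and is not linear. If $\Gamma$ is a cocompact lattice in $\Sp(2,1)$, then $\Gamma*\Z$ is a linear hyperbolic group whose random quotients are non-linear hyperbolic groups containing $\Gamma$.
\end{example}

Theorem~\ref{thm: nonlinear} is a consequence of the following restrictions on representations, which hold for all choices of factors. We call an element $g$ of a group $H$ \emph{integral} if, in every finite-dimensional representation of $H$ over a non-archimedean local field, all eigenvalues of $g$ have absolute value~$1$.

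\begin{theorem}\label{thm: representations}
Let $G\sim\FPD$, where $n\geq3$ or $m\geq2$, and $d>\frac14$. With overwhelming probability the following hold simultaneously for all $N$.
\begin{enumerate}
\item\label{I: unitary} Every homomorphism $G\to\GL_N(\C)$ is conjugate into $\mathrm U(N)$.
\item\label{I: integers} Every homomorphism $G\to\GL_N(\overline\Z)$ has finite image, where $\overline\Z$ is the ring of algebraic integers.
\item\label{I: integral} For every field $F$, every homomorphism $G\to\GL_N(F)$ sends integral elements to elements of finite order.
\end{enumerate}
\end{theorem}

\begin{remark}
A lower bound on the density is necessary in Theorem~\ref{thm: representations}. If the factors are finite or free and $d<1/6$, then $G$ is hyperbolic and cubulated by \cite{EKMNS}, so it embeds in some $\GL_N(\Z)$ by \cite{Ago13,HW08}. We do not prove that $1/4$ is the best bound.
\end{remark}

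\begin{remark}
The first non-linear hyperbolic groups, due to Kapovich \cite{Kap05}, are quotients of lattices in $\Sp(r,1)$. Canary, Stover and Tsouvkas \cite{CST19} built others as amalgams and HNN extensions of such lattices. Hyperbolic groups that are not residually finite are now known \cite{OAI26}, and they arise in a random graph model with specially designed links \cite{LM26}. In Theorem~\ref{thm: nonlinear} the relators are uniformly random, and in the first case no superrigidity theorem is used.
\end{remark}

The geometric input is a fixed point theorem for Hadamard manifolds, Theorem~\ref{thm: fixed point}. Minimizing an energy and then applying a spectral estimate in a tangent space is the method of Wang \cite{Wan98}, Gromov \cite{Gro03} and Izeki--Nayatani \cite{IN05}. That harmonicity can be exploited down to density $1/4$ was shown by Oppenheim \cite{Opp26}, for actions of Gromov random groups on Hilbert and $L^p$ spaces. We cut each relator into a quadrilateral with two long sides and two short sides, and let the four corners move independently. Nonpositive curvature then forces the short sides to carry almost as much energy as the long ones, which is possible only near a fixed point.

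Our results stop short of the most basic case. If all factors are finite or free, then they contain no element of infinite order that is integral in its factor. We cannot exclude unbounded representations over non-archimedean fields in this case, and the following remain open.

\begin{question}
Let $\frac14<d<\frac12$. Is $G\sim\FPD$ non-linear with overwhelming probability for every choice of factors? Is a Gromov random group at such a density non-linear?
\end{question}

\begin{question}
If the factors in Theorem~\ref{thm: nonlinear} are residually finite, is $G$ residually finite?
\end{question}

\subsection{Outline}

In Section~\ref{sec: blocks} we select a family of relators, cut each into four sides, and show that adjacent sides behave like independent random words. This is the only probabilistic step. In Section~\ref{sec: energy} we define energies with two base points and prove Proposition~\ref{prop: one point}, which replaces two base points by one. Section~\ref{sec: fixed points} contains the fixed point theorem. Theorems~\ref{thm: representations} and~\ref{thm: nonlinear} are deduced in Section~\ref{sec: linear}.

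\section{Cutting relators into quadrilaterals}\label{sec: blocks}

For the rest of the paper we fix $\mc G$, $m$ and $d>1/4$, with $n\geq3$ or $m\geq2$. If $n=2$, we number the factors so that $|G_1|\geq3$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend on $\mc G$, $m$ and $d$, but not on $\ell$, on the relators, or on any action of $G$. We always assume that $\ell$ is large.

\subsection{Blocks}

Let $A$ be the adjacency matrix of the complete multipartite graph with parts $B_1,\dots,B_n$, and let $\lambda>1$ be its spectral radius. Admissible words are paths in this graph. If $n\geq3$, then $A$ is primitive, so all entries of $A^j$ lie between $c\lambda^j$ and $C\lambda^j$ for large $j$. If $n=2$, the same holds for the entries that are not zero for reasons of parity. In particular $c\lambda^\ell\leq|\mc S_\ell|\leq C\lambda^\ell$.

Since $d>1/4$, we can fix an integer $k\geq1$ with
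\begin{equation}\label{E: k}
\frac{k+1}{4k+2}<d.
\end{equation}
Let $h$ be the largest even integer with $(4k+2)h\leq\ell-2$.

\begin{defn}
A \emph{block} is an admissible word of length $h$ that begins in $B_1$ and ends in $B_2$. The set of blocks is denoted by $\mc Y$.
\end{defn}

The estimates on $A^j$ give the following.

\begin{lemma}\label{lem: counting}
We have $c\lambda^h\leq|\mc Y|\leq C\lambda^h$. An admissible word of length at most $5$ that begins in $B_1$ is a prefix of at least $c|\mc Y|$ blocks. One that ends in $B_2$ is a suffix of at least $c|\mc Y|$ blocks.\qed
\end{lemma}

Before drawing the relators, fix an admissible word $f$ of length $\ell-(4k+2)h$ that begins in $B_1$ and ends in $B_2$. Such a word exists because this length is at least $2$, and is even if $n=2$. Its length is at most $8k+5$.

\begin{defn}
A word of $\mc S_\ell$ is \emph{standard} if it has the form $y_1y_2\cdots y_{4k+2}f$ with all $y_j\in\mc Y$. Its four \emph{sides} are
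\begin{align*}
w_1&=y_1\cdots y_{k+1}, & w_2&=y_{k+2}\cdots y_{2k+2},\\
w_3&=y_{2k+3}\cdots y_{3k+2}, & w_4&=y_{3k+3}\cdots y_{4k+2}f.
\end{align*}
We let $\mc W_i$ be the set of possible values of $w_i$. Indices of sides are read modulo $4$.
\end{defn}

\subsection{Adjacent sides are nearly independent}

We write $\E$ for the uniform average over blocks or sides, and $\widehat\E$ for the average over those relators of $G$ that are standard, counted with multiplicity.

\begin{proposition}\label{prop: mixing}
Fix $0<\eta<1$. With overwhelming probability there are standard relators, and the following hold for each $i$.
\begin{enumerate}
\item\label{I: marginal} For every $\phi\colon\mc W_i\to[0,\infty)$,
\[
(1-\eta)\,\E\phi\leq\widehat\E\,\phi(w_i)\leq(1+\eta)\,\E\phi.
\]
\item\label{I: pair} For every Euclidean space $V$ and all maps $P\colon\mc W_i\to V$ and $Q\colon\mc W_{i+1}\to V$,
\[
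\bigl|\widehat\E\langle P(w_i),Q(w_{i+1})\rangle-\langle\E P,\E Q\rangle\bigr|\leq\eta\,(\E|P|^2)^{1/2}(\E|Q|^2)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: counting}, standard words make up a proportion at least $c$ of $\mc S_\ell$. So with overwhelming probability the number $M$ of standard relators is at least $c\lambda^{d\ell}$. Condition on such a value of $M$. The standard relators are then independent and uniform in $\mc W_1\times\dots\times\mc W_4$. Put $L=|\mc Y|^{k+1}=\max_i|\mc W_i|$. By \eqref{E: k}, the ratio $M/L$ grows exponentially with $\ell$.

By Chernoff's inequality, a given element of $\mc W_i$ occurs between $(1-\eta)M/|\mc W_i|$ and $(1+\eta)M/|\mc W_i|$ times, except with probability at most $2\exp(-\eta^2M/3L)$. A union bound gives \eqref{I: marginal}.

For \eqref{I: pair} we use the matrix Bernstein inequality \cite[Theorem 1.6]{Tro12}. It says that independent centered $d_1\times d_2$ random matrices $Z_j$ with $\|Z_j\|\leq R$ satisfy
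\[
\mathbb P\Bigl(\bigl\|\textstyle\sum_jZ_j\bigr\|\geq t\Bigr)\leq(d_1+d_2)\exp\Bigl(\dfrac{-t^2/2}{\sigma^2+Rt/3}\Bigr),
\]
where $\sigma^2$ bounds the norms of the expectations of $\sum Z_jZ_j^{T}$ and $\sum Z_j^{T}Z_j$. To the $j$-th standard relator associate the $\mc W_i\times\mc W_{i+1}$ matrix whose only nonzero entry is $(|\mc W_i||\mc W_{i+1}|)^{1/2}$, in position $(w_i,w_{i+1})$. Let $Z_j$ be this matrix minus its expectation. We may take $R=2L$ and $\sigma^2=ML$. Hence $Z=\frac1M\sum_jZ_j$ has norm at most $\eta$, except with probability at most $2L\exp(-\eta^2M/4L)$. The difference in \eqref{I: pair} is
\[
\sum_{w,w'}Z_{w,w'}\bigl\langle|\mc W_i|^{-1/2}P(w),\,|\mc W_{i+1}|^{-1/2}Q(w')\bigr\rangle .
\]
The claim follows because $Z\otimes\mathrm{id}_V$ has the same norm as $Z$.
\end{proof}

The event in Proposition~\ref{prop: mixing} does not depend on $V$. This is why our conclusions are uniform in the dimension.

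\section{Energy on Hadamard manifolds}\label{sec: energy}

A \emph{Hadamard manifold} is a complete, simply connected Riemannian manifold $X$ of nonpositive sectional curvature. We use the following standard facts; see \cite{BH99} and \cite[Sections 2, 4 and 6]{Stu03}.
\begin{enumerate}
\item[(H1)] The inverse $\log_p\colon X\to T_pX$ of the exponential map is $1$-Lipschitz, and $|\log_pq|=\dist(p,q)$.
\item[(H2)] The function $\dist^2$ is smooth and convex on $X\times X$. The gradient of $\dist(\cdot,q)^2$ at $p$ is $-2\log_pq$.
\item[(H3)] In any quadrilateral, the sum of the squares of the two diagonals is at most the sum of the squares of the four sides.
\item[(H4)] A random point $\xi$ with finitely many values has a barycenter $\bary\xi$, which is equivariant under isometries. For every $p\in X$, and every random point $\xi'$ with finitely many values on the same probability space,
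\begin{gather*}
\E\dist(p,\xi)^2\geq\dist(p,\bary\xi)^2+\E\dist(\bary\xi,\xi)^2,\\
\dist(\bary\xi,\bary\xi')\leq\E\dist(\xi,\xi').
\end{gather*}
\end{enumerate}

In this section the free product $G_*$ acts isometrically on $X$, and the relators play no role. For $j\geq1$ and $p,q,o\in X$ define
\[
E_j(p,q)=\E\dist(p,\,y_1\cdots y_jq)^2,\qquad
\Phi(o)=E_1(o,o)+\max_{s\in B}\dist(o,so)^2,
\]
where $y_1,\dots,y_j$ are independent uniform blocks. Fix letters $a\in B_1$ and $b\in B_2$. Our aim is to prove the following.

\begin{proposition}\label{prop: one point}
There is a constant $C_0$ with the following property. For all $p,q\in X$, the barycenter $o$ of the four points $p,q,bp,bq$ satisfies $\Phi(o)\leq C_0E_1(p,q)$.
\end{proposition}

We start with a fact about the free product. If $n\geq3$, call all letters of $B$ \emph{odd}. If $n=2$, call only the letters of $B_2$ odd. A word in $B$, admissible or not, is \emph{even} or \emph{odd} according to the parity of its number of odd letters. The even words represent a normal subgroup $G_*^+$ of $G_*$, of index at most $2$.

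\begin{lemma}\label{lem: swaps}
Let $i\in\{1,2\}$. Let $H_i\leq G_*$ be generated by the elements $u'u^{-1}$, where $u$ and $u'$ are admissible words of the same length, at most $4$, that begin in $B_i$. Then $H_i$ contains $G_*^+$.
\end{lemma}

\begin{proof}
Since $G_*^+$ is normal, it is enough to show that a conjugate of $H_i$ contains it.

Suppose that $n\geq3$. By symmetry we may take $i=1$. The words $as$ show that $a^{-1}H_1a$ contains all products of two letters outside $B_1$. Let $s\in B\setminus B_1$ and $a'\in B_1$, and choose a letter $t$ from a third factor. The words $asa'$ and $ast$ show that $a^{-1}H_1a$ contains $sa't^{-1}s^{-1}$, and hence $sa'$. Taking inverses and products, we obtain all words of length two. These generate $G_*^+$.

Suppose that $n=2$, so that $m\geq2$ and $|G_1|\geq3$. For each $x\in G_1$ of length one there is $x'\in G_1$ of length one with $xx'\neq1$. Then $x=(xx')x'^{-1}$ is a quotient of two letters of $B_1$. Thus these quotients generate $G_1$, and words of length one give $G_1\leq H_1$. Using this, words of length two show that $H_1$ contains all products of two letters of $B_2$. Words of length three show that it contains $sG_1s^{-1}$ for all $s\in B_2$. Together these generate $G_*^+$. Putting $b$ in front of all the words used, we see that $b^{-1}H_2b$ contains $G_*^+$ too.
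\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: one point}]
Put $\varepsilon=E_1(p,q)^{1/2}$.

Let $u,u'$ be as in Lemma~\ref{lem: swaps}, with $i=1$. There is a letter $s$ such that $us$ and $u's$ are both admissible. By Lemma~\ref{lem: counting}, there are at least $c|\mc Y|$ words $v$ for which $uv$ and $u'v$ are both blocks. For one of these words, both $\dist(p,uvq)$ and $\dist(p,u'vq)$ are at most $C\varepsilon$. Therefore $u'u^{-1}$ moves $p$ by at most $C\varepsilon$. The same argument, applied to inverses of blocks, shows that the generators of $H_2$ move $q$ by at most $C\varepsilon$.

By Lemma~\ref{lem: swaps}, an even word of length at most $11$ is a product of boundedly many generators of $H_1$, and likewise of $H_2$. So it moves $p$ and $q$ by at most $C\varepsilon$. Thus, for $x\in\{p,q\}$ and every word $\alpha$ of length at most $10$,
\begin{equation}\label{E: parity}
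\dist(\alpha x,x)\leq C\varepsilon\ \text{ if $\alpha$ is even},\qquad
\dist(\alpha x,bx)\leq C\varepsilon\ \text{ if $\alpha$ is odd}.
\end{equation}
In particular, each letter permutes the four points $p,q,bp,bq$ up to an error of $C\varepsilon$. By (H4), each letter moves $o$ by at most $C\varepsilon$.

To bound $E_1(o,o)$ we define two maps $\iota,\kappa\colon\mc Y\to\mc Y$. For $y=s_1\cdots s_h$, set
\[
\iota(y)=a\,s_h^{-1}\cdots s_4^{-1}\,t\,b,\qquad
\kappa(y)=\begin{cases}a\,t'\,s_4\cdots s_{h-1}\,t''\,b&\text{if }n\geq3,\\ s_3\cdots s_h\,a\,b&\text{if }n=2.\end{cases}
\]
Here $t,t',t''$ are letters chosen to make the words admissible. Both maps are at most $C$-to-one. In $G_*$ we have $\iota(y)=a\,y^{-1}(s_1s_2s_3tb)$, and the two outer factors have the same parity. We also have $\kappa(y)=\alpha y\beta$, where $\alpha$ and $\beta$ are odd words of length at most $5$.

Consequently each of the maps $\mathrm{id},\iota,\kappa,\iota\circ\kappa$ has the form $y\mapsto\alpha y^{\pm1}\beta$, where $\alpha$ and $\beta$ have length at most $10$ and a common parity. The sign and the parity depend only on the map, and all four combinations occur. Since the maps are at most $C$-to-one, each satisfies
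\[
\E\dist(\alpha^{-1}p,\,y^{\pm1}\beta q)^2\leq C\varepsilon^2.
\]
Together with \eqref{E: parity}, this shows that
\[
E_1(p,q)+E_1(q,p)+E_1(bp,bq)+E_1(bq,bp)\leq C\varepsilon^2.
\]
By (H4) the left side is at least $4E_1(o,o)$.
\end{proof}

\section{Fixed points at \texorpdfstring{$d>\frac14$}{density above a quarter}}\label{sec: fixed points}

We now bring in the relators.

\begin{theorem}\label{thm: fixed point}
Let $G\sim\FPD$, where $n\geq3$ or $m\geq2$, and $d>\frac14$. With overwhelming probability, every isometric action of $G$ on a Hadamard manifold has a fixed point.
\end{theorem}

The theorem follows by iterating the next statement.

\begin{proposition}\label{prop: contraction}
There are constants $\eta,C_1>0$ with the following property. Suppose that the relators of $G$ satisfy the conclusions of Proposition~\ref{prop: mixing} for this $\eta$, and let $G$ act isometrically on a Hadamard manifold $X$. Then for every $o\in X$ there is $o'\in X$ with
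\[
\Phi(o')\leq\tfrac14\Phi(o)\qquad\text{and}\qquad\dist(o,o')\leq C_1\Phi(o)^{1/2}.
\]
\end{proposition}

If $\Phi(o)=0$ we take $o'=o$. Otherwise we rescale the metric so that $\Phi(o)=1$. The proof uses an integer $J$, which will be chosen together with $\eta$ at the end.

\subsection{Choosing the four corners}

For $p_0,p_1,p_2,p_3\in X$, indexed modulo $4$, let $S_i=\E\dist(p_{i-1},w_ip_i)^2$ be the energy of the $i$-th side. Explicitly,
\[
S_1=E_{k+1}(p_0,p_1),\quad S_2=E_{k+1}(p_1,p_2),\quad S_3=E_k(p_2,p_3),\quad S_4=E_k(p_3,fp_0).
\]
Put $S=S_1+S_2+S_3+S_4$. Since $\Phi(o)=1$, the triangle inequality gives $S(o,o,o,o)\leq K$ for a constant $K$ that depends only on $k$. We also put $D^2=\sum_i\dist(p_i,o)^2$.

\begin{lemma}\label{lem: corners}
There is $\delta\in[2^{-J},1]$ such that a minimizer of $S+\delta D^2$ on $X^4$ satisfies $S\leq K$ and $\delta D^2\leq2K/J$.
\end{lemma}

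\begin{proof}
For $\delta>0$ the function $S+\delta D^2$ is proper, so it attains its minimum $\mu(\delta)\in[0,K]$. Evaluating $S+\frac\delta2D^2$ at a minimizer gives $\mu(\delta)-\mu(\delta/2)\geq\frac\delta2D^2$. The left sides for $\delta=1,\frac12,\dots,2^{1-J}$ add up to at most $K$, so one of them is at most $K/J$.
\end{proof}

From now on $\delta$ and $(p_0,p_1,p_2,p_3)$ are as in Lemma~\ref{lem: corners}. Define vectors in $T_{p_i}X$ by
\[
u_i=\E\log_{p_i}(w_i^{-1}p_{i-1}),\qquad v_i=\E\log_{p_i}(w_{i+1}p_{i+1}).
\]
By (H2), the gradients of $S_i$ and $S_{i+1}$ in the variable $p_i$ are $-2u_i$ and $-2v_i$. Minimality gives $u_i+v_i=-\delta\log_{p_i}o$, and so
\begin{equation}\label{E: critical}
|u_i+v_i|\leq\delta D.
\end{equation}
We collect the error terms in the quantity
\[
\theta=2\eta K+\delta^2D^2.
\]

\subsection{Comparing long and short sides}

The next lemma says that each side is almost critical by itself, and that the long sides have hardly more energy than the short ones.

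\begin{lemma}\label{lem: quadrilateral}
We have $\sum_i(|u_i|^2+|v_i|^2)\leq6\theta$ and $S_1+S_2\leq S_3+S_4+6\theta$.
\end{lemma}

\begin{proof}
A standard relator determines four points
\[
x_0=p_0,\quad x_1=w_1p_1,\quad x_2=w_1w_2p_2,\quad x_3=w_1w_2w_3p_3.
\]
Since $w_1w_2w_3w_4=1$ in $G$, for every $i$ modulo $4$ the triple $(x_{i-1},x_i,x_{i+1})$ is a translate of $(w_i^{-1}p_{i-1},\,p_i,\,w_{i+1}p_{i+1})$.

Let $T_i=\widehat\E\dist(x_{i-1},x_{i+1})^2$, so that $T_0=T_2$ and $T_1=T_3$. By (H3) and Proposition~\ref{prop: mixing}\eqref{I: marginal},
\begin{equation}\label{E: upper}
T_0+T_1\leq(1+\eta)S\leq S+\theta.
\end{equation}
In the other direction, (H1) and both parts of Proposition~\ref{prop: mixing} give
\begin{align*}
T_i&\geq\widehat\E\,\bigl|\log_{p_i}(w_i^{-1}p_{i-1})-\log_{p_i}(w_{i+1}p_{i+1})\bigr|^2\\
&\geq(1-\eta)(S_i+S_{i+1})-2\langle u_i,v_i\rangle-2\eta(S_iS_{i+1})^{1/2}\\
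&\geq S_i+S_{i+1}-2\langle u_i,v_i\rangle-2\eta K.
\end{align*}
Now $-2\langle u_i,v_i\rangle=|u_i|^2+|v_i|^2-|u_i+v_i|^2$. With \eqref{E: critical} we obtain
\begin{equation}\label{E: lower}
T_i\geq S_i+S_{i+1}+|u_i|^2+|v_i|^2-\theta.
\end{equation}
Summing \eqref{E: lower} over the four values of $i$ and comparing with \eqref{E: upper} proves the first inequality. For the second we use the corner between the long sides twice:
\[
2(S_1+S_2)+S-4\theta\leq2T_1+T_0+T_2\leq2S+2\theta.\qedhere
\]
\end{proof}

For $i=1,2$ let $q_i=\bary(yp_i)$, where $y$ is a uniform block.

\begin{lemma}\label{lem: one block}
We have $E_1(q_1,p_1)+E_1(q_2,p_2)\leq6\theta+40\sqrt\theta\,(D+\sqrt K)$.
\end{lemma}

\begin{proof}
Write $w_1=zy$, where $z$ is a product of $k$ blocks and $y$ is the last block. Apply the first inequality of (H4) to the point $z^{-1}p_0$ and the random point $yp_1$, and then average over $z$. Doing the same for $w_2$, we get
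\begin{equation}\label{E: shorten}
S_1\geq E_k(p_0,q_1)+E_1(q_1,p_1),\qquad S_2\geq E_k(p_1,q_2)+E_1(q_2,p_2).
\end{equation}

We compare $E_k(p_0,q_1)$ with $S_3=E_k(p_2,p_3)$. The function $E_k$ is convex on $X\times X$. Its gradient at $(p_2,p_3)$ is $(-2v_2,-2u_3)$, which has norm at most $5\sqrt\theta$ by Lemma~\ref{lem: quadrilateral}. We have $\dist(p_2,p_0)\leq2D$, and for every $z$,
\[
\dist(p_3,q_1)\leq\dist(zp_3,p_2)+\dist(p_2,p_0)+\dist(p_0,zq_1).
\]
Averaging over $z$ and using \eqref{E: shorten} gives $\dist(p_3,q_1)\leq2D+2\sqrt K$. So $(p_2,p_3)$ and $(p_0,q_1)$ are at distance at most $4(D+\sqrt K)$ in $X\times X$. By convexity,
\[
S_3\leq E_k(p_0,q_1)+20\sqrt\theta\,(D+\sqrt K).
\]
The gradient of $E_k$ at $(p_3,fp_0)$ is $(-2v_3,-2f_*u_0)$, and the same reasoning gives
\[
S_4\leq E_k(p_1,q_2)+20\sqrt\theta\,(D+\sqrt K).
\]
The lemma follows from these two bounds, \eqref{E: shorten}, and the second inequality of Lemma~\ref{lem: quadrilateral}.
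\end{proof}

\subsection{The proof of Theorem~\ref{thm: fixed point}}

\begin{proof}[Proof of Proposition~\ref{prop: contraction}]
By Lemma~\ref{lem: corners} we have $D^2\leq2^{J+1}K$, and
\[
\theta\leq2\eta K+\frac{2K}J,\qquad\theta D^2\leq2^{J+2}\eta K^2+\Bigl(\frac{2K}J\Bigr)^2.
\]
Choose first $J$ large and then $\eta$ small, in terms of $K$ and $C_0$ only, so that the bound in Lemma~\ref{lem: one block} is at most $1/(4C_0)$. Let $o'$ be the barycenter of $q_1,p_1,bq_1,bp_1$. Proposition~\ref{prop: one point} gives $\Phi(o')\leq1/4$.

We have $\dist(o,p_1)\leq D$, and by (H4) also $\dist(o,q_1)\leq\E\dist(o,yp_1)\leq D+1$. As $\dist(o,bo)\leq1$, all four points lie within $D+2$ of $o$, and so does $o'$. We may take $C_1=(2^{J+1}K)^{1/2}+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fixed point}]
By Proposition~\ref{prop: mixing}, the hypothesis of Proposition~\ref{prop: contraction} holds with overwhelming probability. Given an action, iterate that proposition from any point $o_0$. This gives points $o_j$ with $\Phi(o_j)\leq4^{-j}\Phi(o_0)$ and $\dist(o_j,o_{j+1})\leq2^{-j}C_1\Phi(o_0)^{1/2}$. The sequence is Cauchy. Its limit is fixed by $B$, which generates $G$.
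\end{proof}

\section{Non-linearity}\label{sec: linear}

We use the following lemma of Tits \cite[Lemma 4.1]{Tit72}. If $F$ is a finitely generated field and $t\in F^\times$ has infinite order, then $F$ embeds in a local field in such a way that $|t|\neq1$.

\begin{proof}[Proof of Theorem~\ref{thm: representations}]
Assume that $G$ satisfies the conclusion of Theorem~\ref{thm: fixed point}.

\eqref{I: unitary} The space $\GL_N(\C)/\mathrm U(N)$ of positive definite Hermitian forms is a Hadamard manifold on which $\GL_N(\C)$ acts isometrically. A fixed point of $G$ is an invariant form.

\eqref{I: integers} Since $G$ is finitely generated, the image lies in $\GL_N(\mc O)$, where $\mc O$ is the ring of integers of a number field. This group embeds in $\GL_{N'}(\Z)$ for some $N'$. There the image is discrete, and it is bounded by \eqref{I: unitary}. Hence it is finite.

\eqref{I: integral} Let $\rho\colon G\to\GL_N(F)$ be a homomorphism and let $g\in G$ be integral. We may assume that $F$ is finitely generated and contains the eigenvalues of $\rho(g)$. Suppose that some eigenvalue $t$ has infinite order, and embed $F$ in a local field so that $|t|\neq1$. This field is not $\R$ or $\C$, by \eqref{I: unitary}. It is not non-archimedean, since $g$ is integral. This contradiction shows that all eigenvalues are roots of unity, so some positive power of $\rho(g)$ is unipotent. In positive characteristic, unipotent matrices have finite order. In characteristic zero, $F$ embeds in $\C$, so this power is diagonalizable by \eqref{I: unitary} and is therefore trivial.
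\end{proof}

It remains to find integral elements in the factors. The first case below is the usual eigenvalue argument for distorted elements; compare \cite{LMR00}.

\begin{lemma}\label{lem: integral}
If a finitely generated group $H$ contains a distorted infinite cyclic subgroup, or a cocompact lattice of $\Sp(r,1)$ with $r\geq2$, then $H$ has an integral element of infinite order.
\end{lemma}

\begin{proof}
Let $\rho$ be a representation of $H$ over a non-archimedean local field. If $\langle g\rangle$ is infinite and distorted, then the word length $|g^j|$ is $o(j)$. For a constant $\Lambda$ depending on $\rho$ we have $\|\rho(g)^{\pm j}\|\leq\Lambda^{|g^j|}$. So both $\rho(g)$ and its inverse have spectral radius at most $1$, and $g$ is integral.

Let $\Gamma\leq H$ be a cocompact lattice of $\Sp(r,1)$. By the non-archimedean superrigidity theorem of Gromov and Schoen \cite{GS92}, every finite-dimensional representation of $\Gamma$ over a non-archimedean local field has bounded image. Hence every element of $\Gamma$ is integral in $H$. Being an infinite hyperbolic group, $\Gamma$ has elements of infinite order.
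\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: nonlinear}]
Let $g\in G_i$ be given by Lemma~\ref{lem: integral}. As $d<1/2$, with overwhelming probability $G_i$ embeds in $G$ \cite[Theorem 1.2]{EKMNS}, so $g$ has infinite order in $G$. Representations of $G$ restrict to $G_i$, so $g$ is integral in $G$. By Theorem~\ref{thm: representations}\eqref{I: integral}, with overwhelming probability every linear representation of $G$ kills a nontrivial power of $g$.
\end{proof}

\end{document}
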